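\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\PM}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Exponential mixing by weak compactness]{Exponential mixing for dissipative PDEs with bounded noise: a proof by weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
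We give a short proof of the Kuksin--Zhang theorem on exponential mixing for dissipative systems with bounded non-degenerate noise. One weak limit replaces the approximate right inverse, the transformation of the noise and the coupling construction.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Consider a dissipative equation in a Hilbert space $H$, driven by a bounded random force:
\begin{equation}\label{pde}
\partial_t u+\nu Lu+F(u)=\eta(t),\qquad u(t)\in H .
\end{equation}
Typical examples are the 2D Navier--Stokes system and quasilinear parabolic systems. Suppose that the pieces $\eta_k$ of the force on the intervals $[k-1,k)$ are i.i.d.\ elements of a Hilbert space $E$. Then the values $u_k=u(k)$ form a Markov chain
\begin{equation}\label{rds}
u_k=S(u_{k-1},\eta_k),\qquad k\ge1,
\end{equation}
where $S$ is the time-one map. One wants to know whether the law of $u_k$ approaches a limit independent of $u_0$, and how fast. For kick forces and white noise this question is treated in the book \cite{KS12}, and for very degenerate white noise in \cite{HM06,HM08}.

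Bounded forces with independent coordinates, such as random Haar series, were studied by Kuksin, Nersesyan and Shirikyan \cite{KNS}. They proved exponential mixing when $S$ is analytic in $\eta$ and $D_\eta S$ has dense image almost surely. Kuksin and Zhang \cite{KZ} found a shorter argument for $C^2$ maps such that the image is always dense. Their theorem, stated precisely in Section~\ref{s_results}, is the following.
\medskip

\noindent{\it Let $S$ be smoothing and dissipative, let $D_\eta S$ have dense image, and let the coordinates of the noise be independent, with Lipschitz densities that are positive at zero. Then \eqref{rds} has exactly one stationary measure $\mu_*$, and for $\|u_0\|\le R$}
\begin{equation}\label{result}
\|\MD(u_k)-\mu_*\|_L^*\le C\kappa^k,\qquad C=C(R),\quad \kappa=\kappa(R)<1 .
\end{equation}

The proof in \cite{KZ} has four parts. An approximate right inverse of $D_\eta S$ is constructed uniformly in the parameters. It is used to define a transformation of the noise, whose effect on the law is estimated in total variation (cf.\ \cite{Sh}). Then a coupling is produced by measurable versions of the maximal coupling and the gluing lemma. Finally a Kantorovich functional is designed which this coupling contracts. The later extensions to correlated noises \cite{KS25,GK} and to dispersive equations \cite{CXZ} also rely on coupling.

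The proof below needs none of these constructions. We show that the Markov operator $\PM$ satisfies
\begin{equation}\label{DF0}
\Lip(\PM f)\le\tfrac12\Lip(f)+A\osc(f).
\end{equation}
If this failed, there would be $1$-Lipschitz functions $f_n\to0$ and points $v_n\to v$ at which the gradients of $\PM f_n$ do not tend to zero. Let $g(\eta)$ be a weak limit of $(\nabla f_n)(S(v_n,\eta))$. Differentiation in $u$ shows that $g\neq0$, because $D_uS$ is compact. Differentiation in $\eta$ shows that $g$ is orthogonal to the image of $D_\eta S$, because the derivatives of functions tending to zero tend to zero weakly. Since this image is dense, $g=0$, a contradiction.

Inequalities of the type \eqref{DF0} go back to Doeblin and Fortet \cite{DF}. Their use for randomly forced PDEs is due to Hairer and Mattingly, and our passage from \eqref{DF0} to \eqref{result} is a version of \cite[Theorem~2.5]{HM08}. In \cite{HM06,HM08} such inequalities are obtained by constructing a control and integrating by parts on the Wiener space. Recently Liu and Lu \cite{LL} derived a spectral gap for Gaussian noise from the density of the range of the Malliavin derivative, compensating a compact defect by finitely many noise directions. The scheme of our argument by contradiction is familiar from Ehrling's lemma. Lemma~\ref{l_weak} is a form of the closability of the gradient, which also underlies the Bouleau--Hirsch criterion of absolute continuity \cite{BH}. What appears to be new is the derivation of \eqref{DF0} from the density of the image by a weak limit, with no control constructed at all. The constant $A$ is not explicit; neither are the constants of \cite{KZ}, which come from Dini's theorem.

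Section~\ref{s_1} contains the complete proof, which uses only textbook facts. In Section~\ref{s_2} we return to \eqref{pde} and note that the argument works for $C^1$ maps, continuous densities and almost surely dense images.
\medskip

\noindent{\it Notation.} Hilbert spaces are real and separable, and $\|\cdot\|$, $\lan\cdot,\cdot\ran$ refer to $H$. The closed ball of radius $R$ about zero in a space $Y$ is $B_Y(R)$. We write $\MD(\xi)$ for the law of $\xi$ and $\MP(H)$ for the set of Borel probability measures on $H$. The dual-Lipschitz distance is
$$
\|\mu-\nu\|_L^*=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|:\ f:H\to[-1,1]\ \text{is $1$-Lipschitz}\Big\}.
$$

\section{Mixing for the discrete-time system}\label{s_1}

\subsection{Setting and hypotheses}

Let $H,E$ be Hilbert spaces and let $V$ be a Banach space compactly embedded in $H$. We study \eqref{rds} for a map $S:H\times E\to V$ and i.i.d.\ random variables $\eta_k\in E$ with law $\ell$. Put $\K=\supp\ell$. The hypotheses are those of \cite{KZ}.

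\begin{itemize}
\item[(A1)] {\it $S:H\times E\to V$ is of class $C^2$, and its derivatives of order at most two are bounded on bounded sets.}
\smallskip
\item[(H1)] {\it In some orthonormal basis $\{e_j\}$ of $E$ we have $\eta_k=\sum_j b_j\xi_{jk}e_j$, where $b_j\ne0$ and $R_\eta^2:=\sum_j b_j^2<\infty$. The random variables $\xi_{jk}\in[-1,1]$ are independent, and $\xi_{jk}$ has a Lipschitz density $\rho_j:\R\to\R$ with $\rho_j(0)\ne0$.}
\smallskip
\item[(H2)] {\it There are $\gamma\in(0,1)$ and $\beta>0$ such that $\|S(u,\eta)\|\le\gamma\|u\|+\beta$ and $\|S(u,0)\|\le\gamma\|u\|$ for all $u\in H$, $\eta\in\K$.}
\smallskip
\item[(H3)] {\it For all $u\in H$, $\eta\in\K$ the space $D_\eta S(u,\eta)E$ is dense in $H$.}
\end{itemize}

By (H1), $\K$ is a compact subset of $B_E(R_\eta)$. Moreover,
\begin{equation}\label{small}
\ell(B_E(\eps))>0\quad\text{for every }\eps>0 .
\end{equation}
Indeed, $\sum_{j>N}b_j^2\le\eps^2/2$ for some $N$, and $\sum_{j\le N}b_j^2\xi_{j1}^2\le\eps^2/2$ with positive probability, since the $\xi_{j1}$ are independent and their densities are positive near zero.

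Let $u_k(u)$ be the trajectory starting from $u$, and let $P_k(u,\cdot)$ be its law. The Markov operator is
$$
\PM f(u)=\int_\K f(S(u,\eta))\,\ell(d\eta),
$$
so that $\PM^kf(u)=\E f(u_k(u))$. We denote by $\PM_k^*$ the operator on $\MP(H)$ dual to $\PM^k$, and set $R_0=\beta/(1-\gamma)$.

\subsection{Main results}\label{s_results}

The next three statements are Theorem~1.3, Corollary~1.4 and Theorem~1.5 of \cite{KZ} (arXiv numbering). In all of them (A1) and (H1)--(H3) are assumed, $R>0$ is arbitrary, and the constants $C>0$ and $\kappa\in(0,1)$ depend on $R$.

\begin{thm}\label{t_main}
For all $u,u'\in B_H(R)$ and $k\ge0$,
\begin{equation}\label{main}
\|P_k(u,\cdot)-P_k(u',\cdot)\|_L^*\le C\kappa^k\|u-u'\| .
\end{equation}
\end{thm}

\begin{coro}\label{c_main}
If $\mu,\nu\in\MP(H)$ are supported by $B_H(R)$, then
$\|\PM_k^*\mu-\PM_k^*\nu\|_L^*\le C\kappa^k\|\mu-\nu\|_L^*$ for all $k\ge0$.
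\end{coro}

\begin{proof}
Let $f:H\to[-1,1]$ be $1$-Lipschitz, and let $\pi$ be the nearest-point projection onto $B_H(R)$. By \eqref{main} the function $\phi(u)=\PM^kf(\pi u)-\PM^kf(0)$ is $C\kappa^k$-Lipschitz on $H$ and is bounded by $CR\kappa^k$. It remains to note that $\int f\,d(\PM_k^*\mu-\PM_k^*\nu)=\int\phi\,d(\mu-\nu)$.
\end{proof}

Since the balls increase with $R$, we may assume from now on that $R\ge R_0$. Put
$$
B=B_H(R),\qquad X=\text{the closure of }S(B\times\K)\text{ in }H .
$$
By (A1) the set $S(B\times\K)$ is bounded in $V$, and by (H2) it lies in $B$. Hence
\begin{equation}\label{X}
X\text{ is compact},\qquad X\subset B,\qquad S(B\times\K)\subset X .
\end{equation}
In particular, \eqref{rds} defines a Feller Markov chain on $X$.

\begin{thm}\label{t_final}
The chain \eqref{rds} has a unique stationary measure $\mu_*\in\MP(H)$, and $\supp\mu_*\subset B_H(R_0)$. If $\mu\in\MP(H)$ is supported by $B_H(R)$, then
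\begin{equation}\label{conv}
\|\PM_k^*\mu-\mu_*\|_L^*\le C\kappa^k,\qquad k\ge0 .
\end{equation}
For every $\nu\in\MP(H)$ the measures $\PM_k^*\nu$ converge weakly to $\mu_*$.
\end{thm}

\begin{proof}
A Feller chain on a compact metric space has a stationary measure (Krylov--Bogolyubov). Applying this to the set $X$ with $R=R_0$, we get a stationary measure $\mu_*$ supported by $B_H(R_0)$. Corollary~\ref{c_main} with $\nu=\mu_*$ gives \eqref{conv}. In particular, $\PM^kf(u)\to\int f\,d\mu_*$ for every $u\in H$ and every bounded Lipschitz function $f$. By dominated convergence, $\PM_k^*\nu\to\mu_*$ weakly for every $\nu$. If $\nu$ is stationary, this forces $\nu=\mu_*$.
\end{proof}

\subsection{The main lemma and the proof of Theorem \ref{t_main}}\label{s_proof}

For a Lipschitz function $f:X\to\R$, let $\Lip(f)$ be its Lipschitz constant on $X$, and let $\osc(f)=\max_Xf-\min_Xf$. Let $M\ge1$ bound the norms of $D_uS:H\to H$ and $D_\eta S:E\to H$ on the convex set $B\times B_E(R_\eta)$. On that set $S$ is $M$-Lipschitz in each variable, so
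\begin{equation}\label{trivial}
\Lip(\PM f)\le M\Lip(f),\qquad \osc(\PM f)\le\osc(f).
\end{equation}

\begin{lem}[Main lemma]\label{l_main}
There is $A>0$ such that every Lipschitz function $f:X\to\R$ satisfies
$$
\Lip(\PM f)\le\tfrac12\Lip(f)+A\osc(f).
$$
\end{lem}

We postpone its proof to Section~\ref{s_lemma}.

\begin{proof}[Proof of Theorem \ref{t_main}]
Iterating the lemma and using the second inequality in \eqref{trivial}, we get
\begin{equation}\label{lip}
\Lip(\PM^mf)\le\tfrac12\Lip(f)+2A\osc(f)\qquad\text{for all } m\ge1 .
\end{equation}
Put $\delta=1/(16A)$, and choose $m\ge1$ and $\eps>0$ so that $\gamma^mR+M\eps/(1-\gamma)\le\delta/2$. By \eqref{small}, the event $\Gamma=\{\|\eta_1\|_E,\dots,\|\eta_m\|_E\le\eps\}$ has probability $p>0$. By (H2), on $\Gamma$ any trajectory starting in $X$ satisfies $\|u_k\|\le\gamma\|u_{k-1}\|+M\eps$ for $1\le k\le m$, whence $\|u_m\|\le\delta/2$. Thus for $u,u'\in X$ the difference $f(u_m(u))-f(u_m(u'))$ is at most $\delta\Lip(f)$ on $\Gamma$, and at most $\osc(f)$ outside $\Gamma$. Taking expectations,
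\begin{equation}\label{osc}
\osc(\PM^mf)\le p\,\delta\Lip(f)+(1-p)\osc(f).
\end{equation}
Set $\theta=p/(4A)$ and $N(f)=\osc(f)+\theta\Lip(f)$. Since $p\delta=\theta/4$ and $2A\theta=p/2$, inequalities \eqref{lip} and \eqref{osc} give
$$
N(\PM^mf)\le\big(1-\tfrac p2\big)\osc(f)+\tfrac34\theta\Lip(f)\le\big(1-\tfrac p4\big)N(f).
$$
We have $\theta\Lip(f)\le N(f)\le(2R+\theta)\Lip(f)$. Writing $k=nm+r$ with $0\le r<m$, and using \eqref{trivial} for the last $r$ steps, we conclude that
\begin{equation}\label{gap}
\Lip(\PM^kf)\le C_1\kappa^k\Lip(f),\qquad k\ge0,\qquad\text{where }\ \kappa=(1-p/4)^{1/m}.
\end{equation}
Finally, let $f$ be $1$-Lipschitz on $H$, let $u,u'\in B$ and $k\ge1$. By \eqref{X} and \eqref{gap},
$$
|\PM^kf(u)-\PM^kf(u')|\le\Lip(\PM^{k-1}f)\int_\K\|S(u,\eta)-S(u',\eta)\|\,\ell(d\eta)\le C_1M\kappa^{k-1}\|u-u'\| .
$$
This proves \eqref{main}, the case $k=0$ being trivial.
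\end{proof}

\subsection{Proof of the main lemma}\label{s_lemma}

The structure of the noise enters through the following fact. We write $\partial_j$ for the derivative in the direction $e_j$.

\begin{lem}\label{l_weak}
Fix $j$. Let $F_n$ be real $C^1$ functions defined near $\K$, such that $F_n\to0$ pointwise on $\K$ and $\sup_n\sup_\K|\partial_jF_n|<\infty$. Then $\int\varphi\,\partial_jF_n\,d\ell\to0$ for every bounded Borel function $\varphi$.
\end{lem}

\begin{proof}
Write $\eta=w+re_j$ with $w\perp e_j$. By (H1), $\ell=\ell'(dw)\otimes\sigma(r)\,dr$ with a continuous density $\sigma$. The set $U=\{\sigma>0\}\subset\R$ is open. Fix $w\in\supp\ell'$. Then $w+re_j\in\K$ for all $r\in U$, and we claim that
\begin{equation}\label{line}
\int_U\psi(r)\,\partial_jF_n(w+re_j)\,dr\to0\qquad\text{for all }\psi\in L_1(U).
\end{equation}
If $\psi$ is the indicator of a segment $[a,b]\subset U$, the integral equals $F_n(w+be_j)-F_n(w+ae_j)$ and tends to zero. Such indicators span a dense subspace of $L_1(U)$, and the $\partial_jF_n$ are uniformly bounded, so \eqref{line} follows. Now take $\psi(r)=\varphi(w+re_j)\sigma(r)$ and integrate against $\ell'(dw)$, using dominated convergence.
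\end{proof}

\begin{proof}[Proof of Lemma \ref{l_main}]
{\it Step 1: a sequence of counterexamples.} Suppose that for each $n\ge1$ the inequality with $A=n$ fails for some $f_n$. This function is not constant, so we may normalise it by $\Lip(f_n)=1$ and $\min_Xf_n=0$. Then $\frac12+n\osc(f_n)<\Lip(\PM f_n)\le M$. Hence there are $x_n,y_n\in X$ such that
\begin{equation}\label{bad}
\max_X|f_n|<M/n,\qquad \PM f_n(y_n)-\PM f_n(x_n)>\tfrac12\|y_n-x_n\| .
\end{equation}
It follows that $0<\|y_n-x_n\|<4M/n$.

The inequalities \eqref{bad} are strict, so they survive a small uniform perturbation of $f_n$ on $X$. We may therefore assume that $f_n\in C^1(H)$ and $\|\nabla f_n\|\le1$ everywhere. To see this, extend $f_n$ to the $1$-Lipschitz function $\tilde f(u)=\min_{x\in X}(f_n(x)+\|u-x\|)$ on $H$. Given $\eps>0$, take a finite-rank orthogonal projection $\Pi$ with $\|x-\Pi x\|\le\eps$ on the compact set $X$, and a smooth probability density $\chi$ on $\Pi H$ supported in the $\eps$-ball. The function $u\mapsto\int_{\Pi H}\tilde f(\Pi u-z)\chi(z)\,dz$ is smooth, $1$-Lipschitz, and within $2\eps$ of $f_n$ on $X$.

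Let $h_n=(y_n-x_n)/\|y_n-x_n\|$. Applying the mean value theorem to $\PM f_n$ on the segment $[x_n,y_n]\subset B$, we find a point $v_n$ of this segment such that
\begin{equation}\label{half}
\int\lan g_n(\eta),D_uS(v_n,\eta)h_n\ran\,\ell(d\eta)>\tfrac12,\qquad\text{where }\ g_n(\eta)=(\nabla f_n)(S(v_n,\eta)).
\end{equation}
The set $X$ is compact, $\|h_n\|=1$ and $\|g_n\|\le1$. So, along a subsequence,
$$
v_n\to v\in X,\qquad h_n\to h\ \text{ weakly in }H,\qquad g_n\to g\ \text{ weakly in }L_2(\K,\ell;H).
$$
If Borel maps $a_n:\K\to H$ are uniformly bounded and converge pointwise in norm to $a$, then they converge strongly in $L_2(\K,\ell;H)$, and hence
\begin{equation}\label{pair}
\int\lan g_n,a_n\ran\,d\ell\to\int\lan g,a\ran\,d\ell .
\end{equation}
We use this twice.
\smallskip

{\it Step 2: $g\ne0$.} For each $\eta\in\K$ we have $D_uS(v_n,\eta)\to D_uS(v,\eta)$ in the operator norm. The limit operator is compact in $H$, since it maps $H$ boundedly into $V$. Therefore $D_uS(v_n,\eta)h_n\to D_uS(v,\eta)h$ in norm. By \eqref{half} and \eqref{pair},
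\begin{equation}\label{nonzero}
\int\lan g(\eta),D_uS(v,\eta)h\ran\,\ell(d\eta)\ge\tfrac12 .
\end{equation}

{\it Step 3: $g=0$.} Put $F_n(\eta)=f_n(S(v_n,\eta))$. For $\eta\in\K$ we have $S(v,\eta)\in X$, so by \eqref{bad}
$$
|F_n(\eta)|\le M/n+\|S(v_n,\eta)-S(v,\eta)\|\to0 .
$$
The derivative $\partial_jF_n(\eta)=\lan g_n(\eta),D_\eta S(v_n,\eta)e_j\ran$ is bounded by $M$ on $\K$. For any $j$ and any bounded Borel function $\varphi$, relation \eqref{pair} with $a_n=\varphi\,D_\eta S(v_n,\cdot)e_j$ and Lemma~\ref{l_weak} give
$$
\int\varphi(\eta)\lan g(\eta),D_\eta S(v,\eta)e_j\ran\,\ell(d\eta)=\lim_{n\to\infty}\int\varphi\,\partial_jF_n\,d\ell=0 .
$$
Thus, for $\ell$-almost every $\eta$, the vector $g(\eta)$ is orthogonal to $D_\eta S(v,\eta)e_j$ for all $j$, and so to the whole image of $D_\eta S(v,\eta)$. By (H3), $g=0$ almost everywhere. This contradicts \eqref{nonzero}.
\end{proof}

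\section{Applications}\label{s_2}

\subsection{Forces given by Haar series}

Let $E=L_2([0,1],H)$, let $\{\phi_i\}$ be an orthonormal basis of $H$, and let $\{\psi_l\}$ be the orthonormal Haar basis of $L_2(0,1)$. Suppose that on the intervals $[k-1,k)$ the force in \eqref{pde} consists of independent copies of
$$
\sum_{i,l}b_{il}\,\xi_{il}\,\psi_l(t)\,\phi_i,\qquad b_{il}\neq0,\quad\sum_{i,l}b_{il}^2<\infty,
$$
where the $\xi_{il}\in[-1,1]$ are independent and have Lipschitz densities that are positive at zero. Then (H1) holds in the basis $\{\psi_l\phi_i\}$. So if the time-one map of \eqref{pde} satisfies (A1), (H2) and (H3), Theorem~\ref{t_final} yields \eqref{result}. For the 2D Navier--Stokes system these three deterministic properties are checked in \cite[Section~2.2]{KZ}, and we do not repeat that verification.

\subsection{Systems on a compact invariant set}

For quasilinear systems, \cite{KZ} uses a localised version of the theorem, in which $S$ is not defined everywhere and dissipativity holds in an equivalent norm. Our proof allows this, and it needs less regularity than we assumed.

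\begin{thm}\label{t_local}
Let the noise be as in {\rm(H1)}, except that the densities $\rho_j$ are only continuous and may vanish at zero. Let $X\subset H$ be compact, and let $S$ be a $C^1$ map from a neighbourhood of $X\times\K$ to $H$ with $S(X\times\K)\subset X$. Assume that
\begin{itemize}
\item[(a)] $D_uS(u,\eta)$ is a compact operator for all $(u,\eta)\in X\times\K$;
\item[(b)] for each $u\in X$, the image of $D_\eta S(u,\eta)$ is dense in $H$ for $\ell$-almost every $\eta$;
\item[(c)] for each $\delta>0$ there are $m\ge1$ and $\zeta_1,\dots,\zeta_m\in\K$ such that the image of $X$ under $S(\cdot,\zeta_m)\circ\dots\circ S(\cdot,\zeta_1)$ has diameter less than $\delta$.
\end{itemize}
Then \eqref{gap} holds with some $C_1>0$ and $\kappa\in(0,1)$. Consequently, the chain has a unique stationary measure on $X$, and \eqref{conv} holds for all $\mu$ supported by $X$.
\end{thm}

\begin{proof}
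By compactness, $S$ is Lipschitz on $X\times\K$, and $DS$ is bounded on the $r$-neighbourhood of this set for some $r>0$. Let $M\ge1$ exceed both bounds; then \eqref{trivial} holds. In the proof of Lemma~\ref{l_main} the sets $[x_n,y_n]\times\K$ lie in this neighbourhood for large $n$. Step~2 uses only (a). Step~3 uses only the continuity of the densities and (b) at the single point $v$. So Lemma~\ref{l_main} remains true.

In Section~\ref{s_proof}, take $m$ and $\zeta_1,\dots,\zeta_m$ from (c) with $\delta=1/(16A)$, and let $\Gamma$ be the event that $\|\eta_k-\zeta_k\|_E\le\eps$ for $1\le k\le m$. It has positive probability because $\zeta_k\in\supp\ell$. If $\eps$ is small, then by uniform continuity $\|u_m(u)-u_m(u')\|\le\delta$ on $\Gamma$ for all $u,u'\in X$. This gives \eqref{osc}, and \eqref{gap} follows as before, with $\diam X$ in place of $2R$. Finally, a stationary measure $\mu_*$ exists since $X$ is compact, and for $1$-Lipschitz $f$ we have
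$$
\Big|\int f\,d(\PM_k^*\mu-\mu_*)\Big|\le\osc(\PM^kf)\le C_1\kappa^k\diam X .
$$
This gives \eqref{conv} and the uniqueness.
\end{proof}

The hypotheses of \cite[Theorem~1.1]{KNS} imply those of Theorem~\ref{t_local}, so that result is also recovered, and its analyticity assumption is not used. A criterion with hypothesis (b) which does not list analyticity among its assumptions was given earlier in \cite{CXZ}. It is proved by coupling, for smooth maps and Lipschitz densities, and it requires less compactness than (a).

\end{document}
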